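\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\on}{\operatorname}
\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Ql}{{\mathbb Q}_\ell}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gr}{\mathfrak{r}}
\newcommand{\Sh}{\on{Sh}}
\newcommand{\Fl}{{\cal F}l}
\newcommand{\Spr}{{{\cal S}pr}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\End}{\on{End}}
\newcommand{\END}{{{\cal E}nd}}
\newcommand{\Mod}{\on{Mod}}
\newcommand{\Aut}{\on{Aut}}
\newcommand{\Autb}{\on{\underline{Aut}}}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Bunb}{\on{\underline{Bun}}}
\newcommand{\mult}{\on{mult}}
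\newcommand{\sym}{\on{sym}}
\newcommand{\supp}{\on{supp}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\GL}{\on{GL}}
\newcommand{\RG}{\on{R\Gamma}}
\newcommand{\HH}{\on{H}}
\newcommand{\D}{\on{D}}
\newcommand{\id}{\on{id}}
\newcommand{\tr}{\on{tr}}
\newcommand{\iso}{\;\widetilde\to\;}
\newcommand{\Cotimes}{\mathbin{\hat\otimes}}
\newcommand{\sh}[1]{\langle #1\rangle}

\newtheorem{Lm}{Lemma}
\newtheorem{Pp}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem*{MGTh}{Main Global Theorem}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\newcommand{\Step}[1]{\par\smallskip\noindent{\bf Step #1.}}

\begin{document}
\title{Global geometrised Rankin-Selberg method for $\GL(n)$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An irreducible local system of rank $n$ on a curve has a universal
deformation, and over the square of its base live two automorphic sheaves.
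Lysenko showed that their `scalar product' is the ring of functions on the
diagonal. We give a short proof. The scalar product occurs twice, with two
distant shifts, as a direct summand of a tensor power of the cohomology of the
curve. This bounds both its amplitude and its support, and the acyclicity lemma
does the rest.
\end{abstract}

\section*{Introduction}

0.1. This paper gives a new proof of the Main Global Theorem of S.~Lysenko
\cite{Ly}, an orthogonality relation for the automorphic sheaves on $\GL(n)$.

Our model is Mumford's computation of the cohomology of the Poincar\'e bundle on
an abelian variety of dimension $g$ (\cite{Mu}, III.13). The direct image of that
bundle is a perfect complex of length $g$ supported in codimension $g$. Such a
complex has cohomology only in its top degree, and the top cohomology is
determined by a universal property.

\medskip\noindent
0.2. Let $X$ be a smooth projective curve of genus $g\ge 1$, and $E_0$ an
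irreducible $\ell$-adic local system of rank $n$ on $X$ whose reduction has only
scalar endomorphisms. The reduction has a universal deformation $(\bar R,\bar E)$,
where $\bar R$ is a power series ring in
$$
r=2+(2g-2)n^2
$$
variables. Over $\bar R\Cotimes\bar R$ there are two copies $\bar E_1,\bar E_2$ of
$\bar E$. Let $\Lambda$ be the local ring of $\bar R\Cotimes\bar R$ at the point
$(E_0,E_0)$, and $I\subset\Lambda$ the ideal of the diagonal. Let $\Bunb^d_n$ be
the stack of bundles of rank $n$ and degree $d$ taken modulo scalar automorphisms.
The theorem (see Sect.~4.1) asserts that {\it for every $d$ the complex
$$
C_d=\RG_c(\Bunb^d_n,\;\Autb^d_{\bar E_1^*}\otimes\Autb^d_{\bar E_2})
$$
is canonically isomorphic to $\Lambda/I$.} Here $\Autb$ denotes the automorphic
sheaves provided by the geometric Langlands conjecture.

The diagonal has codimension $r$, so Mumford's argument would require $C_d$ to
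have length $r$. For $n=1$ this is clear, since $\Bunb^d_1$ is a variety of
dimension $r/2$. For $n>1$ we are on an Artin stack, and $C_d$ is not even
bounded a priori.

\medskip\noindent
0.3. Lysenko's proof imitates the classical passage to the residue of the
Rankin-Selberg integral. He unfolds the integral by means of Verdier duality for
automorphic sheaves in families. He then passes to a $\mu_n$-gerbe over
$\Bunb^d_n$ and compares $C_d$, in a range of degrees growing with $d$, with the
cohomology of a $\Gm$-torsor over the symmetric power $X^{(d)}$. The latter is
found from the action of a Chern class on symmetric powers of a three-term
complex (\cite{Ly}, Sect.~3.4 and both appendices). Each $\HH^i$ is finally
obtained by taking $d$ large in terms of $i$.

The case $n=2$ was the subject of his thesis \cite{Ly0}. For general $n$ we know
of no direct proof other than \cite{Ly}. Scalar products of this kind can now also
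be approached through the categorical Langlands equivalence of \cite{GR} and the
duality of \cite{AGKRRV}; compare \cite{W}. That approach rests on the proof of
the geometric Langlands conjecture in characteristic zero, and we do not use it.

\medskip\noindent
0.4. Our observation is that both hypotheses of Mumford's argument can be read
off from the Rankin-Selberg identity, without computing either side of it. Put
$V=\RG(X,\bar E_1^*\otimes\bar E_2)[2](1)$. This is a perfect complex in degrees
$[-2,0]$ with $\HH^0(V)=\Lambda/I$. For large $d$, the stack of bundles with a
nonzero section is a fibration in projective spaces of dimension $d-r/2$ over the
relevant part of $\Bunb^d_n$. The Rankin-Selberg identity therefore reads
$$
C_d\oplus C_d[2]\oplus\ldots\oplus C_d[2d-r]\iso (V^{\otimes d})^{S_d},
$$
up to Tate twists. Now $V^{\otimes d}$ lies in degrees $[-2d,0]$, and has both
$C_d$ and $C_d[2d-r]$ as direct summands. So $C_d$ is perfect and lies in degrees
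$[-r,0]$. Away from the diagonal $V^{\otimes d}$ lies in degrees $\le -d<-r$, so
$C_d$ vanishes there. Hence $C_d=\HH^0(C_d)=\Lambda/I$.

This paragraph replaces the gerbe, the $\Gm$-torsor, both appendices and the
asymptotic argument of \cite{Ly}. Verdier duality for the automorphic sheaves is
not needed either.

\medskip\noindent
0.5. The ingredients are known, but we prove them here and quote \cite{Ly} only
for definitions and for the statement. The Rankin-Selberg identity and the facts
about $\bar R$ and $\HH^0(V)$ are Lysenko's (\cite{Ly1}; \cite{Ly},
Propositions 5, 6 and 8). The projective fibration occurs in \cite{Ly}, Sect.~2.5,
where it serves to descend sheaves. Lemma~\ref{Lm_Hecke} and its corollary are
taken from Frenkel, Gaitsgory and Vilonen (\cite{FGV}, 1.5 and 9.5). The
acyclicity lemma is due to Mumford \cite{Mu} and Peskine and Szpiro \cite{PS}. It
is applied to another orthogonality relation by Arinkin \cite{A}, who credits a
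similar argument to Lysenko. What we add is the way the amplitude and the support
of $C_d$ are obtained.

Sect.~1 fixes the coefficients. In Sect.~2 we recall the automorphic sheaves and
draw consequences from their Hecke property and cuspidality. Sect.~3 deals with
$\bar R$ and $V$. The theorem is stated and proved in Sect.~4, and the acyclicity
lemma is in the appendix.

\section{$\Lambda$-sheaves}

1.1 \ The ground field $k$ is algebraically closed of characteristic $p>0$. The
curve $X$ is smooth, projective and connected, of genus $g\ge1$, with canonical
bundle $\Omega$. Let $\ell\ne p$ be a prime and $\EE$ a finite extension of $\Ql$
containing the $p$-th roots of unity, with ring of integers $\cO$ and residue
field $\kappa$. We fix a nontrivial character $\psi:{\mathbb F}_p\to\cO^*$, with
Artin-Schreier sheaf $\cL_\psi$, and a square root of the Tate twist. We abbreviate
$[m](\frac m2)$ to $\sh m$.

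Let $\bar\Lambda$ be a complete regular local noetherian $\cO$-algebra with residue
field $\kappa$, and $\sigma:\bar\Lambda\to\cO$ a local $\cO$-homomorphism. Denote by
$\Lambda=\bar\Lambda_\sigma$ the localization at $\ker\sigma$. It is an
$\EE$-algebra, so isotypic components for a finite group are direct summands.

We write $\D(Y)$ for the category $\D^b_c(Y,\bar\Lambda)_\sigma$ of \cite{Ly}. It is
obtained from Ekedahl's category $\D^b_c(Y,\bar\Lambda)$ \cite{E} by tensoring the
$\Hom$-modules with $\Lambda$, and it carries the middle perverse $t$-structure. As
in \cite{Ly}, and as the statement of the theorem requires, the usual formalism is
also used on algebraic stacks. The proof involves the derived functors
$f^*,f_!,\otimes$, base change, the projection formula, and the trace maps of
smooth morphisms.

By (\cite{E}, 7.2) and flatness of $\Lambda$ over $\bar\Lambda$, the category
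$\D(\Spec k)$ is a full subcategory of the derived category of $\Lambda$-modules.
We always regard $\RG_c(Y,K)$ as an object of the latter. Smooth
$\bar\Lambda$-sheaves are understood to have free stalks of finite rank.

\medskip\noindent
1.2 \ {\it Laumon's sheaf}

\smallskip\noindent
Let $\Sh^d_0$ be the stack of torsion sheaves of length $d$ on $X$, and $\Fl^d$ the
stack of such sheaves with a complete flag. The supports of the successive
quotients define a map $\Fl^d\to X^d$. For a smooth $\bar\Lambda$-sheaf $F$ on $X$,
pull $F^{\boxtimes d}$ back to $\Fl^d$ and call $\Spr^d_F$ its direct image on
$\Sh^d_0$.

The map $\Fl^d\to\Sh^d_0$ is proper and small, and it is an $S_d$-covering over the
locus of sheaves supported at $d$ distinct points. So the permutation action of
$S_d$ over that locus extends uniquely to $\Spr^d_F$ (\cite{La}, 3.3.1). Laumon's
sheaf is $\cL^d_F=(\Spr^d_F)^{S_d}$.

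A torsion sheaf of length $n$ supported at one point is given by a nilpotent
endomorphism $u$ of $k^n$. For $F=\bar\Lambda$ the stalk of $\Spr^n_F$ there is the
cohomology of the variety of $u$-stable complete flags. We need one fact from
Springer theory \cite{BM}: {\it the sign-isotypic part of this cohomology is zero
if $u\ne0$, and is the top cohomology $\HH^{n(n-1)}$ of the flag variety if $u=0$.}

\section{Automorphic sheaves}

2.1 \ Fix $n\ge1$ and put $r=2+(2g-2)n^2$. Degrees are normalized as in \cite{Ly}:
$\Bun_n^d$ is the stack of rank $n$ bundles $L$ with $\deg L=d+n(n-1)(g-1)$. By
Riemann-Roch, $\chi(L\otimes\Omega^{1-n})$ is then equal to
$$
N_d=d-n^2(g-1),\qquad\mbox{so that}\qquad 2(N_d-1)=2d-r.
$$

For $d\ge0$ let $\Mod_d$ be the stack of inclusions $L\subset L'$ of rank $n$
bundles with $L'/L$ of length $d$. We denote by $\gq,\gp,\pi,\supp$ the maps taking
this inclusion to $L$, to $L'$, to $L'/L\in\Sh^d_0$, and to the divisor of $L'/L$ in
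$X^{(d)}$.

Let $\cQ_0$ be the stack of bundles with a complete flag
$0=L_0\subset\ldots\subset L_n$ and isomorphisms $s_i:\Omega^{n-i}\iso L_i/L_{i-1}$.
For $0<i<n$ the extension $L_{i+1}/L_{i-1}$ has a class $\mu_i\in\HH^1(X,\Omega)=k$.
Put $\mu=\sum\mu_i:\cQ_0\to\A^1$. The stack
$$
\cQ_d=\cQ_0\times_{\Bun_n,\,\gq}\Mod_d
$$
records in addition an inclusion $L_n\subset L$ of colength $d$. It is smooth of
dimension $b_d=b_0+nd$. Let $\cM_d$ be the stack of nonzero maps
$\Omega^{n-1}\to L$ with $L\in\Bun^d_n$. There are forgetful maps
$$
\cQ_d\stackrel{\zeta}{\to}\cM_d\stackrel{\varrho}{\to}\Bun^d_n,
$$
where $\zeta$ retains $L$ and $s_1$. For a smooth $\bar\Lambda$-sheaf $E$ on $X$ put
$$
\cK^d_E=\zeta_!(\mu^*\cL_\psi\otimes\pi^*\cL^d_E)\sh{b_d}.
$$
For $d=0$ the sheaf $E$ plays no role, and we write $\cK^0$.

\medskip\noindent
2.2 \ Suppose that $E$ has rank $n$ and that $E\otimes_{\bar\Lambda,\sigma}\Qlb$ is
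irreducible. The hypothesis of the theorem is Conjecture~1 of \cite{Ly}, the
geometric Langlands conjecture with coefficients. (It is now known, by \cite{FGV},
\cite{G} and \cite{Ly}, Proposition~2.) We use only the following part of it.
{\it There is a perverse sheaf $\Aut_E\in\D(\Bun_n)$, with restrictions $\Aut^d_E$
to the components $\Bun^d_n$, having these structures and properties.}
\begin{itemize}
\item[(H)] {\it Hecke property.} Let
${\mathsf H}(K)=(\gq\times\supp)_!\,\gp^*K\sh{n-1}$ be the functor defined by
$\Mod_1$. An isomorphism ${\mathsf H}(\Aut_E)\iso\Aut_E\boxtimes E$ is given. Its
iterate ${\mathsf H}^{\boxtimes d}(\Aut_E)\iso\Aut_E\boxtimes E^{\boxtimes d}$ is
$S_d$-equivariant away from the diagonals of $X^d$.
\item[(N)] {\it Normalization.} For each $d\ge0$ an isomorphism
$\cK^d_E\iso\varrho^*\Aut^d_E\sh{N_d}$ is given.
\item[(C)] {\it Cuspidality.} Let $L',L''$ be nonzero bundles whose ranks add up
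to $n$. On the stack of extensions $0\to L'\to L\to L''\to0$, the inverse image of
$\Aut_E$ has $\RG_c=0$.
\end{itemize}

Let $\gr:\Bun_n\to\Bunb_n$ be the $\Gm$-gerbe obtained by dividing all automorphism
groups by the scalars. As for any $\Gm$-gerbe, $\gr^*\sh{-1}$ is an equivalence on
perverse sheaves. Indeed, by smooth descent it suffices to consider a trivial gerbe
$Y\times B\Gm\to Y$. There the claim is that a perverse sheaf on $Y$ has a unique
equivariant structure for the trivial action of $\Gm$, which holds because $\Gm$ is
connected (cf. \cite{BBD}, 4.2.5). Define the perverse sheaf $\Autb_E$ on $\Bunb_n$
by $\Aut_E=\gr^*\Autb_E\sh{-1}$. With $f=\gr\circ\varrho:\cM_d\to\Bunb^d_n$, the
isomorphism (N) becomes
\begin{equation}
\label{eq_N}
\cK^d_E\iso f^*\Autb^d_E\sh{N_d-1}.
\end{equation}

\medskip\noindent
2.3 \ {\it Consequences of the Hecke property}

\smallskip\noindent
Write $\sym:X^d\to X^{(d)}$ for the quotient map.

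\begin{Lm}
\label{Lm_Hecke}
For any smooth $\bar\Lambda$-sheaf $F$ on $X$ there is a canonical $S_d$-equivariant
isomorphism on $\Bun_n\times X^{(d)}$
$$
(\gq\times\supp)_!(\gp^*\Aut_E\otimes\,\pi^*\Spr^d_F)\sh{d(n-1)}\iso
\Aut_E\boxtimes\sym_!(E\otimes F)^{\boxtimes d}.
$$
\end{Lm}

\begin{proof}
The stack $\Mod_d\times_{\Sh^d_0}\Fl^d$ classifies chains of $d$ inclusions of
colength one. By base change and the projection formula, the left side is
$(\id\times\sym)_!({\mathsf H}^{\boxtimes d}(\Aut_E)\otimes F^{\boxtimes d})$. So (H)
gives the isomorphism, and shows that it is equivariant outside the divisor
$\Delta\subset X^{(d)}$ of nonreduced divisors.

Let $T$ be the right side shifted by $[d]$, and $i$ the inclusion of
$\Bun_n\times\Delta$. Since $\sym$ is finite, $T$ is perverse. Since
$\dim\Delta<d$, the complex $i^*T$ lies in perverse degrees $<0$, so
$\Hom(i_*i^*T,T)=0$. The two actions of an element of $S_d$ on $T$ differ by an
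endomorphism vanishing outside $\Bun_n\times\Delta$. This endomorphism factors
through $i_*i^*T$, so it is zero.
\end{proof}

\begin{Cor}
\label{Cor_mult}
Let $\mult:\Bunb_n\times X\to\Bunb_n$ be given by $(L,x)\mapsto L(x)$. Then
$\mult^*\Autb_E\iso\Autb_E\boxtimes\wedge^nE$ canonically.
\end{Cor}

\begin{proof}
Take $d=n$ and $F=\bar\Lambda$ in Lemma~\ref{Lm_Hecke}, pull back along
$x\mapsto nx$, and pass to sign-isotypic parts. On the right we get
$\Aut_E\boxtimes\wedge^nE$. On the left, by Sect.~1.2, only the locus $L'=L(x)$
contributes, and there the sign part of $\Spr^n_F\sh{n(n-1)}$ is $\Lambda$. So we
get the inverse image of $\Aut_E$ under $(L,x)\mapsto L(x)$. Both sides are perverse
up to the same shift, so the isomorphism descends along $\gr\times\id$.
\end{proof}

\noindent
2.4 \ {\it A consequence of cuspidality}

\smallskip\noindent
Let $U_d\subset\Bunb^d_n$ be the open substack where all Harder-Narasimhan slopes
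exceed $n(2g-2)$. It is of finite type.

\begin{Lm}
\label{Lm_proj}
Let $d\ge2r$. Then $\Autb^d_E$ vanishes outside $U_d$, and over $U_d$ there is a
canonical isomorphism
$$
f_!\Lambda\sh{2N_d-2}\iso\bigoplus_{j=0}^{N_d-1}\Lambda\sh{2j}.
$$
\end{Lm}

\begin{proof}
Suppose that two consecutive slopes of $L$ differ by more than $2g-2$. Let $L'$ be
the corresponding term of the filtration and $L''=L/L'$. Then
$\Ext^1(L'',L')=\Hom(L',L''\otimes\Omega)^*=0$, so the stack in (C) is the
classifying stack of the vector group $\Hom(L'',L')$. On such a stack $\RG_c$ is the
stalk, up to a shift and a twist. So the stalk of $\Aut_E$ at $L$ is zero.

If the stalk at $L$ is nonzero, every slope of $L$ is therefore at least
$$
\frac{\deg L}{n}-(n-1)(2g-2)=\frac dn-(n-1)(g-1).
$$
This exceeds $n(2g-2)$, because $d>4n^2(g-1)$. The first claim follows.

For $L\in U_d$ we have $\Ext^1(\Omega^{n-1},L)=\Hom(L,\Omega^n)^*=0$. So the spaces
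$\Hom(\Omega^{n-1},L)$ form a vector bundle of rank $N_d>0$ on $\gr^{-1}(U_d)$, and
the base change of $f$ to $\gr^{-1}(U_d)$ is its projectivization. Thus, over $U_d$,
the map $f$ is representable, smooth and proper, with fibres ${\mathbb P}^{N_d-1}$.
Let $h$ be $1/N_d$ times the first Chern class of its relative anticanonical
bundle. On each fibre $h$ is the hyperplane class. By proper base change the
classes $1,h,\ldots,h^{N_d-1}$ define an isomorphism
$\bigoplus_{j=0}^{N_d-1}\Lambda\sh{-2j}\iso f_!\Lambda$.
\end{proof}

\section{The universal deformation and cohomology of $\bar E_1^*\otimes\bar E_2$}

3.1 \ Let $\bar E_0$ be a smooth $\kappa$-sheaf of rank $n$ on $X$ with
$\End(\bar E_0)=\kappa$. We view it as a representation of $G=\pi_1(X)$. Because its
endomorphisms are scalar, its deformations to local Artin $\cO$-algebras with
residue field $\kappa$ are pro-represented by a complete local noetherian
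$\cO$-algebra $\bar R$ (\cite{Ma}, \cite{Ra}). Let $\bar E$ be the universal
deformation.

\begin{Lm}
\label{Lm_smooth}
The ring $\bar R$ is isomorphic to $\cO[[t_1,\ldots,t_r]]$.
\end{Lm}

\begin{proof}
We use the standard trace argument. Let $A'\to A$ be a surjection of Artin algebras
as above whose kernel has length one, and let $\rho:G\to\GL_n(A)$ be a deformation.
The obstruction to lifting $\rho$ to $A'$ is a class in
$\HH^2(G,\END\bar E_0)=\HH^2(X,\END\bar E_0)$, and its trace is the obstruction to
lifting $\det\rho$. The map $\tr:\HH^2(X,\END\bar E_0)\to\HH^2(X,\kappa)$ is
bijective, being Poincar\'e dual to $\kappa\to\End(\bar E_0)$.

Now $\det\rho$ is the product of a Teichm\"uller character and a character of the
maximal abelian pro-$\ell$ quotient $\ZZ_\ell^{2g}$ of $G$. Both lift, so $\rho$
lifts. Thus $\bar R$ is formally smooth over $\cO$, of relative dimension
$\dim\HH^1(X,\END\bar E_0)=2-\chi(X,\END\bar E_0)=r$.
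\end{proof}

\noindent
3.2 \ From now on $\bar\Lambda=\bar R\Cotimes_{\cO}\bar R$. By Lemma~\ref{Lm_smooth}
this ring is regular, and the kernel $\bar I$ of the diagonal map
$\bar\Lambda\to\bar R$ is generated by the regular sequence
$t_i\otimes1-1\otimes t_i$ of length $r$. Let $\bar E_1,\bar E_2$ be obtained from
$\bar E$ through the two maps $\bar R\to\bar\Lambda$. Modulo $\bar I$ they coincide,
so evaluation defines a map $\on{ev}:\bar E_1^*\otimes\bar E_2\to\bar R$.

\begin{Pp}
\label{Pp_curve}
The complex of $\bar\Lambda$-modules $\RG(X,\bar E_1^*\otimes\bar E_2)\sh2$ is
represented by free modules of finite rank in degrees $-2,-1,0$. The map $\on{ev}$
identifies its $\HH^0$ with $\bar R$.
\end{Pp}

\begin{proof}
The complex is perfect, and its derived reduction to $\kappa$ is
$\RG(X,\END\bar E_0)\sh2$. So its minimal free representative lies in degrees
$[-2,0]$.

By Poincar\'e duality, $\HH^0$ is the module $M$ of $G$-coinvariants of
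$\bar E_1^*\otimes\bar E_2$. The space $M\otimes\kappa$ is dual to $\End(\bar E_0)$,
so it is a line, and $\on{ev}:M\to\bar R$ is onto. By Nakayama's lemma a preimage of
$1$ generates $M$. Thus $M=\bar\Lambda/J$ with $J\subset\bar I$, and $\on{ev}$ is the
natural projection.

The $G$-invariant map $\bar E_1^*\otimes\bar E_2\to M=\bar\Lambda/J$ amounts to a
morphism $\bar E_2/J\bar E_2\to\bar E_1/J\bar E_1$ that is the identity modulo
$\bar I$. This is an isomorphism of deformations. By universality the two maps
$\bar R\to\bar\Lambda/J$ agree, which means that $\bar I\subset J$.
\end{proof}

\section{Main Global Theorem}

4.1 \ Let $E_0'$ be a smooth $\cO$-sheaf of rank $n$ on $X$. Assume that
$E_0=E_0'\otimes_{\cO}\EE$ is irreducible over $\Qlb$, and that
$\bar E_0=E_0'\otimes_{\cO}\kappa$ has only scalar endomorphisms. We keep the
notation of Sect.~3. The deformation $E'_0$ gives a map $\sigma:\bar R\to\cO$, and
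we also write $\sigma$ for its composition with $\bar\Lambda\to\bar R$. Put
$\Lambda=\bar\Lambda_\sigma$ and $I=\bar I\Lambda$. Then $\Lambda/I=\bar R_\sigma$ is
the image of $\bar R$ in $\D(\Spec k)$.

\begin{MGTh}[Lysenko]
Assume Conjecture~1 of \cite{Ly}, or just its part recalled in Sect.~2.2 for
$E=\bar E_1^*$ and $E=\bar E_2$. Then for every $d\in\ZZ$ one has a canonical
isomorphism
$$
\RG_c(\Bunb^d_n,\;\Autb^d_{\bar E_1^*}\otimes\Autb^d_{\bar E_2})\iso\bar R
$$
in $\D^b_c(\Spec k,\bar R\Cotimes\bar R)_\sigma$, with $\bar R\Cotimes\bar R$ acting
on $\bar R$ through the diagonal map.
\end{MGTh}

Denote the left side by $C_d$. By Lemma~\ref{Lm_proj} and
Corollary~\ref{Cor_mult}, the sheaves in it vanish outside an open substack of
finite type, on which the cohomology is computed.

\medskip\noindent
4.2 \ {\it The Rankin-Selberg identity}

\smallskip\noindent
For $d\ge0$ consider the complexes of $\Lambda$-modules
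$$
P_d=\RG_c(\cM_d,\;\cK^d_{\bar E_1^*}\otimes\cK^d_{\bar E_2}),\qquad
V=\RG(X,\bar E_1^*\otimes\bar E_2)\sh2\otimes_{\bar\Lambda}\Lambda.
$$

\begin{Lm}
\label{Lm_zero}
There is a canonical isomorphism $P_0\iso\Lambda$.
\end{Lm}

\begin{proof}
For $n=1$ we have $\cQ_0=\cM_0=\Spec k$, and the claim is clear. Let $n>1$. Since
$E_0$ is irreducible over $\Qlb$, the group $\pi_1(X)$ is not abelian, so $g\ge2$.
Hence $\Hom(\Omega^a,\Omega^b)=0$ for $a>b$, and this persists over any base scheme.

It follows that two points of $\cQ_0$ over the same point of $\cM_0$ have the same
flag. Their trivializations are related by $s_i'=c_is_i$ with $c_1=1$. The
coordinates $u_i=c_{i+1}/c_i$ identify $\cQ_0\times_{\cM_0}\cQ_0$ with
$\cQ_0\times\Gm^{n-1}$, and $\mu_i'=u_i\mu_i$. By the K\"unneth formula,
$$
P_0=\RG_c\Bigl(\cQ_0\times\Gm^{n-1},\;
\cL_\psi\bigl({\textstyle\sum_i}(1+u_i)\mu_i\bigr)\Bigr)\sh{2b_0}.
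$$

The stack $\cQ_0$ classifies torsors under the group scheme of unipotent upper
triangular automorphisms of $\Omega^{n-1}\oplus\ldots\oplus\cO_X$. Filter this group
by the distance from the diagonal. The subquotients are central and are vector
bundles, so they have no $\HH^2$. Hence $\nu=(\mu_i):\cQ_0\to\A^{n-1}$ is a
composition of smooth maps whose fibres are quotients of affine spaces by vector
groups. Its trace map $\nu_!\Lambda\sh{2b_0}\to\Lambda\sh{2n-2}$ is therefore an
isomorphism.

So $P_0$ is the $(n-1)$-st tensor power of
$\RG_c(\A^1\times\Gm,\cL_\psi((1+u)a))\sh2$. Integration over $a\in\A^1$ gives zero
for $u\ne-1$, and gives $\Lambda$ at $u=-1$.
\end{proof}

\begin{Pp}
\label{Pp_RS}
For $d\ge0$ there is a canonical isomorphism $P_d\iso(V^{\otimes d})^{S_d}$.
\end{Pp}

\begin{proof}
Use (N) for the first factor of $P_d$ and the definition of $\cK^d$ for the second.
The projection formula gives
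$$
P_d=\RG_c(\cQ_0\times_{\Bun_n}\Mod_d,\;\mu^*\cL_\psi\otimes
\gp^*\Aut_{\bar E_1^*}\otimes\,\pi^*\cL^d_{\bar E_2})\sh{b_d+N_d}.
$$
Here $b_d+N_d=(b_0+N_0)+d(n-1)+2d$. Push forward to $\cQ_0\times X^{(d)}$ and apply
the $S_d$-invariant part of Lemma~\ref{Lm_Hecke} with $E=\bar E_1^*$, $F=\bar E_2$.
The result is
$$
\RG_c(\cQ_0,\;\mu^*\cL_\psi\otimes\zeta^*\varrho^*\Aut^0_{\bar E_1^*})\sh{b_0+N_0}
\;\otimes\;
\RG(X^d,(\bar E_1^*\otimes\bar E_2)^{\boxtimes d})^{S_d}\sh{2d}.
$$
By (N) in degree zero the first factor is $P_0$, which is $\Lambda$ by
Lemma~\ref{Lm_zero}. By the K\"unneth formula the second is $(V^{\otimes d})^{S_d}$.
\end{proof}

\noindent
4.3 \ We say that a complex of $\Lambda$-modules has {\it amplitude in} $[a,b]$ if it
is quasi-isomorphic to a complex of free modules of finite rank placed in those
degrees. Equivalently, it is perfect, and its derived reduction to the residue field
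lies in degrees $[a,b]$. This property passes to direct summands. By
Proposition~\ref{Pp_curve}, $V$ has amplitude in $[-2,0]$ and $\HH^0(V)=\Lambda/I$.

\begin{proof}[Proof of Main Global Theorem]
In Steps 1 and 2 we assume $d\ge2r$.

\Step1 By (\ref{eq_N}), the projection formula, Lemma~\ref{Lm_proj} and
Proposition~\ref{Pp_RS},
\begin{equation}
\label{eq_main}
\bigoplus_{j=0}^{N_d-1}C_d\sh{2j}\iso P_d\iso(V^{\otimes d})^{S_d}.
\end{equation}
Recall that $2(N_d-1)=2d-r$. So $C_d$ and $C_d\sh{2d-r}$ are direct summands of
$V^{\otimes d}$, which has amplitude in $[-2d,0]$. Thus $C_d$ has amplitude both in
$[-2d,0]$ and in $[-r,2d-r]$, hence in $[-r,0]$.

Let $\wp$ be a prime of $\Lambda$ not containing $I$. Then $\HH^0(V_\wp)=0$, so
$V_\wp^{\otimes d}$ has cohomology only in degrees $\le-d$. The same holds for its
summand $(C_d)_\wp$. Since $d>r$, we get $(C_d)_\wp=0$. By Lemma~\ref{Lm_acyclic} of
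the appendix, $\HH^i(C_d)=0$ for $i\ne0$.

\Step2 Take $\HH^0$ in (\ref{eq_main}). Only the term $j=0$ contributes, so
$$
C_d\iso\HH^0(V^{\otimes d})^{S_d}=\bigl((\Lambda/I)^{\otimes d}\bigr)^{S_d}.
$$
The group $S_d$ permutes the factors without signs, as they come from cohomology
of even degree. Multiplication identifies $(\Lambda/I)^{\otimes d}$ with $\Lambda/I$,
and under this identification the action is trivial. Hence $C_d\iso\Lambda/I$
canonically.

\Step3 For arbitrary $d$, let $m\ge0$ be the least integer with $d+mn\ge2r$. Put
$\delta=\wedge^n\bar E_1^*\otimes\wedge^n\bar E_2$. This is a smooth sheaf of rank
one, canonically trivial modulo $\bar I$. For $x\in X$ the map $L\mapsto L(mx)$ is an
isomorphism $\Bunb^d_n\iso\Bunb^{d+mn}_n$. Corollary~\ref{Cor_mult} and Step~2 give
$$
C_d\iso C_{d+mn}\otimes\delta_x^{\otimes-m}\iso
(\Lambda/I)\otimes\delta_x^{\otimes-m}\iso\Lambda/I.
$$
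The corollary holds with $x$ varying, so this composition is the stalk at $x$ of a
morphism between constant sheaves on $X$. As $X$ is connected, it does not depend
on $x$.
\end{proof}

\begin{Rem}
The isomorphism may also be normalized by duality. The stack $\Bunb^d_n$ is smooth
of dimension $r/2$, so by adjunction maps $C_d\to\Lambda/I$ correspond to pairings
$\Autb^d_{\bar E_1^*}\otimes\Autb^d_{\bar E_2}\to(\Lambda/I)\sh r$. If a pairing stays
nonzero after composition with $\Lambda/I\to\EE$, the corresponding map is
surjective, and so by the theorem it is an isomorphism. This applies to the Verdier
duality pairing between $\Autb^d_{\bar E^*}$ and $\Autb^d_{\bar E}$ considered in
\cite{Ly}, Sect.~2.5.
\end{Rem}

\appendix
\section{The acyclicity lemma}

\begin{Lm}
\label{Lm_acyclic}
Let $\Lambda$ be a noetherian local ring and $I$ an ideal generated by a regular
sequence of length $r$. Let $C$ be a complex of amplitude in $[-r,0]$ such that
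$C_\wp=0$ for every prime $\wp$ not containing $I$. Then $\HH^i(C)=0$ for $i\ne0$.
\end{Lm}

\begin{proof}
The Koszul resolution shows that $\Ext^j(\Lambda/I,\Lambda)=0$ for $j<r$. Since $C$
is built from free modules in degrees $\ge-r$, it follows that
$\Ext^j(\Lambda/I,C)=0$ for $j<0$. If $C\ne0$, let $\HH^i(C)$ be its lowest nonzero
cohomology module. It is killed by a power of $I$, so
$\Ext^i(\Lambda/I,C)=\Hom(\Lambda/I,\HH^i(C))\ne0$. Hence $i=0$.
\end{proof}

\end{document}
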